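# A short proof of the filtration and gluing theorems for knot Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhary defined a three-step filtration of the knot Floer complex, proved its invariance, and used it to compute the complex of a knot obtained by gluing two knot complements. We derive these results, over $\mathbb Z$, from one observation: along a certain $\alpha$-curve, the boundary of a non-negative domain is a directed path in a graph without directed cycles. In particular, the gluing formula can be read off a Heegaard diagram, with no holomorphic triangles, energy filtration or neck stretching.

## 1. Introduction

Ozsváth and Szabó [OS2] and Rasmussen [R] associate a chain complex with an oriented null-homologous knot $K$ in a closed oriented three-manifold $Y$. We use the version $\widehat{CFK}(Y,K)$ that counts holomorphic disks missing both marked points of a doubly pointed Heegaard diagram. It splits over $\underline{\mathrm{Spin}}^c(Y,K)=\mathrm{Spin}^c(Y_0(K))$. The same count for the core of the zero surgery gives the longitude complex $\widehat{CFL}(Y,K)$ of [E2], which splits over the same set. We write $m$ and $l$ for the meridian and the zero-framed longitude of $K$.

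In [E1], Eftekhary found diagrams in which each of these complexes has a filtration indexed by $-<0<+$, together with a map $\partial'$ from the top step to the bottom one. We give short proofs of the main results of that paper, its Theorems 1.1, 1.7 and 1.8. The first is invariance.

**Theorem 1.1.** *The chain homotopy type of the flag*
$$\widehat{CFK}_-(Y,K,\mathfrak s)\subset\widehat{CFK}_0(Y,K,\mathfrak s)\subset\widehat{CFK}_+(Y,K,\mathfrak s)$$
*is an invariant of $(Y,K,\mathfrak s)$. The map $\partial'$ is a chain map, the sequence*
$$0\to\widehat{CFK}_0(Y,K,\mathfrak s)\to\widehat{CFK}_+(Y,K,\mathfrak s)\xrightarrow{\partial'}\widehat{CFK}_-(Y,K,\mathfrak s-\mathrm{PD}[m])\to0$$
*is exact, and its homotopy type is also an invariant. More precisely, any two sets of choices give flags related by a filtered homotopy equivalence that commutes with $\partial'$. The same holds for $\widehat{CFL}_\bullet$, without the shift by $\mathrm{PD}[m]$.*

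Given $(Y_1,K_1)$ and $(Y_2,K_2)$, glue the two complements along their boundaries, and let $K$ be the curve $l_1$ in the resulting manifold $Y$. We write $(Y,K)=(Y_1,K_1)\|(Y_2,K_2)$ if $l_1=l_2$ and $m_1=-m_2$. We write $(Y,K)=(Y_1,K_1)\perp(Y_2,K_2)$ if the gluing exchanges meridians and longitudes.

For two flags $F^1,F^2$ as above, put
$$\mathcal C(F^1,F^2)=\left[\frac{F^1_+\otimes F^2_+}{F^1_0\otimes F^2_0}\right]\Big/\sim .$$
The relation identifies two subcomplexes by the isomorphism
$$\rho:F^1_-\otimes\frac{F^2_+}{F^2_0}\longrightarrow\frac{F^1_+}{F^1_0}\otimes F^2_-,\qquad \rho(\partial'x\otimes y)=(-1)^{|y|}\,x\otimes\partial'y,$$
where $|y|$ is the $\mathbb Z/2$-grading.

**Theorem 1.2.** *If $(Y,K)=(Y_1,K_1)\|(Y_2,K_2)$, then $\underline{\mathrm{Spin}}^c(Y,K)=\underline{\mathrm{Spin}}^c(Y_1,K_1)\times\underline{\mathrm{Spin}}^c(Y_2,K_2)$, and*
$$\widehat{CFK}(Y,K,\mathfrak s_1\#\mathfrak s_2)\simeq\mathcal C\big(\widehat{CFL}_\bullet(Y_1,K_1,\mathfrak s_1),\widehat{CFL}_\bullet(Y_2,K_2,\mathfrak s_2)\big),$$
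$$\widehat{CFL}(Y,K,\mathfrak s_1\#\mathfrak s_2)\simeq\widehat{CFL}(Y_1,K_1,\mathfrak s_1)\otimes\widehat{CFL}(Y_2,K_2,\mathfrak s_2).$$

The relative structures over a given $\mathfrak t\in\mathrm{Spin}^c(Y_2)$ form an orbit of $\mathbb Z\cdot\mathrm{PD}[m_2]$. Let $\widehat{CFK}_\bullet(Y_2,K_2,\mathfrak t)$ be the direct sum over this orbit. It is preserved by $\partial'$.

**Theorem 1.3.** *If $(Y,K)=(Y_1,K_1)\perp(Y_2,K_2)$, then $\underline{\mathrm{Spin}}^c(Y,K)=\underline{\mathrm{Spin}}^c(Y_1,K_1)\times\mathrm{Spin}^c(Y_2)$, and*
$$\widehat{CFK}(Y,K,\mathfrak s_1\#\mathfrak t)\simeq\mathcal C\big(\widehat{CFL}_\bullet(Y_1,K_1,\mathfrak s_1),\widehat{CFK}_\bullet(Y_2,K_2,\mathfrak t)\big),$$
$$\widehat{CFL}(Y,K,\mathfrak s_1\#\mathfrak t)\simeq\widehat{CFL}(Y_1,K_1,\mathfrak s_1)\otimes\widehat{CFK}(Y_2,K_2,\mathfrak t).$$

Coefficients are in $\mathbb Z$, so the complexes depend on an orientation system, which [E1] leaves implicit. In Theorem 1.1 it is carried along the Heegaard moves as usual. In the gluing formulas the systems for $K_1$ and $K_2$ are arbitrary, and the proof constructs the matching system for $K$. A reader who works modulo 2 can skip the two paragraphs on signs.

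The proof of the gluing formula in [E1] introduces a third set of attaching curves and a holomorphic triangle map. It then uses an energy filtration, first to modify $\rho$ and again to show that the map is bijective. Later treatments of gluing along a torus use the pairing theorem of bordered Floer homology [LOT], or the nice diagrams of Sarkar and Wang [SW], as in Eftekhary's splicing formula modulo 2 [E3]. The last is closest in spirit to our proof, since it also reads the glued complex off a diagram.

We need none of these tools. The glued diagram of [E1] turns out to be symmetric in the two knots. Once it is drawn that way, one sees that every rigid disk stays on one side, and that its complex *equals* $\mathcal C(F^1,F^2)$.

The diagrams, and the use of positivity to obtain the filtration, are Eftekhary's. Lemma 2.2 recasts his positivity argument in terms of flows. For Theorem 1.1 we rely, as he does, on the Ozsváth–Szabó maps for Heegaard moves. The saving there is that the lemma handles all moves, inverses and homotopies at once, after which compatibility with $\partial'$ is a line of algebra. Recording marked points by formal variables is a standard device; see for instance [AE]. No result of [E1] is used.

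## 2. Construction and invariance of the filtration

Let $M$ be the complement of $K$, and let $(a,b)$ be $(m,l)$ or $(l,m)$. Let $W$ be the Dehn filling of $M$ along $a$, so that $W$ is $Y$ or $Y_0(K)$.

A *diagram* $H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta_0,a,b)$ is a Heegaard diagram for $M$ together with curves representing $a$ and $b$, which miss $\boldsymbol\beta_0$ and cross once. Around the crossing choose a disk $\Delta=\{|\zeta|\le3\}$ that misses the other curves. In it, $b$ is the real axis pointing right and $a$ is the imaginary axis pointing up. Reversing the orientation of $K$ reverses both $a$ and $b$.

Call $H$ *admissible* if no non-zero periodic domain of $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta_0)$ vanishing on $\Delta$ is non-negative. The weakly admissible diagrams used in [E1] have this property, and we always assume it.

Attach a handle to $\Delta$ with small feet at $-\frac12$ and $2$. This turns $\Delta\subset\Sigma$ into $N\subset\Sigma'$. Let $\mu$ be the unit circle. Let $\lambda$ be the curve $b$ with the interval $[-\frac12,2]$ replaced by a path over the handle. The complement of $\mu\cup a\cup\lambda$ in $N$ has four components, and we choose a point in each:

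- $u$, in the right half of the unit disk, which is a bigon;
- $w$, in the component made of the left half of the unit disk, the handle, and the right half of the outside of $\mu$;
- $p$ and $q$, outside $\mu$ in the lower left and upper left quadrants.

Eftekhary's diagram is
$$H'=(\Sigma',\boldsymbol\alpha\cup\{\mu\},\boldsymbol\beta_0\cup\{\lambda,a\},u,w).$$
Close up $[-\frac12,2]$ over the side of the handle opposite to $\lambda$, to get a curve $b'$. Then $(\Sigma',\boldsymbol\alpha\cup\{\mu\},\boldsymbol\beta_0\cup\{\lambda\},a,b')$ is again a diagram for $(M,a,b)$. Indeed, sliding $b'$ over $\lambda$ and cancelling $\mu$ against $\lambda$ gives back $H$. So $H'$ represents the core of the filling in $W$.

Let $(F_+,\partial_+)$ be the complex of $H'$ that counts disks with $n_u=n_w=0$. It is $\widehat{CFK}(Y,K)$ or $\widehat{CFL}(Y,K)$. We grade the latter by $\mathfrak s_w$; using $u$ instead only shifts the labels by $\mathrm{PD}[m]$. Let $\partial_1$ count disks with $n_u=1$ and $n_w=0$, and put $\partial'=\epsilon\partial_1$, where $\epsilon(x)=(-1)^{|x|}x$.

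Every generator contains exactly one of the points
$$A=-i,\qquad B=-1,\qquad C=i$$
of $\mu$, which is called its *type*. Let $F_-$ be spanned by the generators of type $C$, and $F_0$ by those of types $B$ and $C$.

**Standard facts.** We use the following foundations.

**(F1)** Two admissible diagrams for $(M,a,b)$ are connected, through admissible diagrams, by moves outside $\Delta$. The moves are isotopies, slides among the $\alpha$-curves, slides of a curve of $\boldsymbol\beta_0\cup\{a,b\}$ over a curve of $\boldsymbol\beta_0$, and (de)stabilizations. This is Morse theory and winding; see [LOT, Propositions 4.10 and 4.25].

**(F2)** A doubly pointed diagram that is weakly admissible for $w$ gives a complex over $\mathbb Z[U]$, by counting disks with $n_w=0$ and weight $U^{n_u}$. A change of complex structure, or an isotopy or handle slide missing $u$ and $w$, induces a homotopy equivalence compatible with the $\mathbb Z/2$ and $\mathrm{Spin}^c$ gradings.

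The equivalence, its homotopy inverse and the homotopies are built from similarly weighted counts of holomorphic disks (possibly with moving boundary conditions), triangles and rectangles. They are obtained by adding and composing such counts, and by inverting isomorphisms between diagrams that differ by small translations. Away from the move, the boundary conditions are the given curves or small translates of them. See [OS1, §§6–9] and the proof of [OS2, Theorem 3.1]; the construction does not require the knot to be null-homologous.

**(F3)** The unfiltered complex counting disks that miss both marked points is, with its $\mathrm{Spin}^c$ splitting, an invariant of the oriented knot up to homotopy. Any diagram may be used in which no non-zero, non-negative periodic domain vanishes at both points [OS2], [J].

**(F4)** One may use the almost complex structures $\mathrm{Sym}^g(j_t)$, for a generic path $j_t$ of complex structures on the surface. A holomorphic disk is then a branched cover of the strip with a map to the surface. This map is constant or open on each component, and misses the regions where the domain vanishes [L].

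**Lemma 2.1.** *Let $D$ be a domain from $\mathbf x$ to $\mathbf y$. Suppose that $\mathbf x$, $\mathbf y$ and the closed support of $D$ lie in the union of two disjoint open sets $O_1,O_2$. Then $\mathcal M(D)=\mathcal M(D|_{O_1})\times\mathcal M(D|_{O_2})$. If $D$ has index one, exactly one factor of each disk is constant.*

*Proof.* By (F4) a disk lies in $\mathrm{Sym}^g(O_1\cup O_2)$. Being connected, it lies in some $\mathrm{Sym}^k(O_1)\times\mathrm{Sym}^{g-k}(O_2)$. There the equation and the boundary conditions are products. Each non-constant factor carries its own free $\mathbb R$-action. ∎

**Signs.** Ordering and orienting the curves frames the two Heegaard tori, and so gives them spin structures. These orient the moduli spaces: each generator spans a $\mathbb Z/2$-graded infinite cyclic group, and each rigid disk gives an isomorphism between two such groups ([Se, §11], [AM, §3]). The construction depends only on the linearized problem along the disk, and takes direct sums to graded tensor products (compare [Am]). So if the curves with points in $O_1$ are listed first, the disks of Lemma 2.1 contribute $\partial\otimes1+1\otimes\partial$ with the Koszul sign rule.

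We may also put *dots* on the $\alpha$-curves, and change the sign of a disk each time its boundary passes a dot. Every equivalence class of orientation systems arises in this way. Indeed, the classes form a torsor over $\mathrm{Hom}(\Pi,\pm1)$, where $\Pi$ is the group of periodic domains, and taking the $\alpha$-boundary embeds $\Pi$ as a direct summand of $H_1(\mathbb T_\alpha)$.

We now come to the main lemma. If $D$ runs from $\mathbf x$ to $\mathbf y$, the $\alpha$-part of $\partial D$ has boundary $\mathbf y-\mathbf x$. Regard $\mu$ as a directed graph with edges
$$A\to B,\qquad B\to C,\qquad A\to C,$$
the last being the right semicircle.

**Lemma 2.2.** *Let $D\ge0$ be a domain from $\mathbf x$ to $\mathbf y$ with $n_w=0$. The part of $\partial D$ on $\mu$ is a directed path, possibly constant, from the type of $\mathbf x$ to the type of $\mathbf y$. It equals*
$$n_p[AB]+n_q[BC]+n_u[AC].$$
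*The same holds for domains of polygons, and of disks with moving boundary conditions, provided that within $N$ their $\alpha$-boundary stays in a thin collar of $\mu$ and their $\beta$-boundary in thin collars of $a$ and $\lambda$.*

*Proof.* The coefficient of an edge is the jump in multiplicity across it. Each edge has the region of $w$ on its right, which gives the formula. A non-negative integral 1-chain with boundary $y-x$ in a directed graph is a directed path from $x$ to $y$ plus directed cycles, and this graph has no directed cycles.

In the general case, retract the collar onto $\mu$. Corners between two $\alpha$-curves cancel in the boundary of the $\alpha$-part, so the same argument applies. ∎

*Proof of Theorem 1.1.* If $\mathbf x$ and $\mathbf y$ have the same type, the path is constant and $D$ vanishes on $N$. In particular, $H'$ is weakly admissible for $w$. The direction of the edges shows that $F_-$ and $F_0$ are subcomplexes.

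If $n_u>0$, the path is the edge $AC$, and $D$ is the bigon plus a domain vanishing on $N$. By Lemma 2.1 only the bigon itself contributes. Thus the differential of (F2) is $\partial_++U\partial_1$, where
$$\partial_1(F_0)=0,\qquad \partial_1(\mathbf e\cup\{A\})=\pm\,\mathbf e\cup\{C\}.$$
Its square is zero, so $\partial_1$ anticommutes with $\partial_+$, and $\partial'$ is a chain map. The kernel of $\partial'$ is $F_0$ and its image is $F_-$. The bigon preserves $\mathfrak s_w$. When $a=m$ it lowers the relative $\mathrm{Spin}^c$ structure by $(n_u-n_w)\mathrm{PD}[m]=\mathrm{PD}[m]$. This proves exactness.

For invariance, call a $\mathbb Z[U]$-linear map *directed* if it has the form $f_0+Uf_1$, where $f_0$ preserves the flag, and $f_1$ kills $F_0$ and has image in $F_-$. Sums and composites of directed maps are directed. So is the inverse of a directed isomorphism between diagrams that differ by small translations. In that case $f_0$ is block triangular with square diagonal blocks, and the inverse is $f_0^{-1}-Uf_0^{-1}f_1f_0^{-1}$.

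The moves of (F1) are moves of $H'$ outside $N$. Up to handle slides, a stabilization can be made in the region of $w$, where it does not change the complex. For the other moves, and for a change of complex structure, every count in (F2) is directed by Lemma 2.2. We obtain a directed equivalence $\Phi_0+U\Phi_1$ with directed inverse and homotopies. Setting $U=0$ shows that $\Phi_0$ is a filtered homotopy equivalence.

The coefficient of $U$ in the chain map equation is
$$\Phi_0\partial_1-\partial_1\Phi_0=\partial_+\Phi_1-\Phi_1\partial_+ .$$
Write $\Phi_1=\partial_1h$, where $h$ kills $F_0$ and takes values in the span of type $A$. Then $h$ preserves the flag and the $\mathrm{Spin}^c$ splitting, and $\Psi=\Phi_0-\partial_+h-h\partial_+$ satisfies
$$\partial_1\Psi=\partial_1\Phi_0+\partial_+\Phi_1-\Phi_1\partial_+=\Phi_0\partial_1=\Psi\partial_1 .$$
So $\Psi$ is a filtered homotopy equivalence commuting with $\partial'$. ∎

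For later use, let $E$ be the complex on the generators of $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta_0\cup\{b\})$ that counts disks whose domains vanish on $\Delta$. By the first sentence of the proof and Lemma 2.1, deleting $A$ or $C$ identifies $F_+/F_0$ or $F_-$ with $E$, up to the Koszul sign.

## 3. Gluing the complements I

Let $H_i$ be a diagram for $(M_i,a_i,b_i)$, $i=1,2$, with $(a_1,b_1)=(l_1,m_1)$. Define $W_i$, $H_i'$, $F^i$ and $E^i$ as above. For $\mathfrak t_i\in\mathrm{Spin}^c(W_i)$, let $F^i(\mathfrak t_i)$ be the summand on which $\mathfrak s_w=\mathfrak t_i$.

Glue $M_1$ to $M_2$ by $a_1=a_2$ and $b_1=-b_2$, and let $K=a_1\subset Y$. This is the operation $\|$ if $a_2=l_2$, and $\perp$ if $a_2=m_2$. The two possible signs in the gluing map for $\perp$ correspond to the two orientations of $K_2$. The $\widehat{CFK}$ formulas of Theorems 1.2 and 1.3 are therefore the two cases of the following statement.

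**Theorem 3.1.** *We have $Y_0(K)=W_1\#W_2$, and*
$$\widehat{CFK}(Y,K,\mathfrak t_1\#\mathfrak t_2)\simeq\mathcal C\big(F^1(\mathfrak t_1),F^2(\mathfrak t_2)\big).$$

*Proof.* Sorted by types, the group $\mathcal C$ has four summands: $AA$, $BA$, $AB$ and $CA\sim AC$. The equivalences $\Psi$ of Theorem 1.1 commute with $\partial'$, so they induce a chain map on $\mathcal C$. It is a homotopy equivalence on each of the four subquotients, and hence on $\mathcal C$. We may therefore choose the complex structures conveniently.

**The diagram.** Remove $\{|\zeta_i|<\frac13\}$ from $\Sigma_i'$, and identify what remains of $N_1$ and $N_2$ by
$$\zeta_2=-1/\zeta_1 .$$
This map preserves $\mu$ and both axes, and fixes $A$ and $C$. It exchanges the feet $-\frac12$ and $2$, so we can identify the two handles as well. The curves $a_1$ and $a_2$ merge into one curve $a$, while $\lambda_1$ and $\lambda_2$ run over opposite sides of the handle. Put marked points $v,v'$ in the two strips into which they cut the handle. We obtain a diagram $G$, symmetric in the indices 1 and 2, with curves
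$$(\boldsymbol\alpha^1,\ \mu,\ \boldsymbol\alpha^2)\qquad\text{and}\qquad(\boldsymbol\beta_0^1,\ \lambda_1,\ a,\ \lambda_2,\ \boldsymbol\beta_0^2).\tag{1}$$
Choose a generic path of complex structures for $G$, and use the same path on $\Sigma_i'$ outside the removed disk.

To see what $G$ represents, regard it as the connected sum of $H_1'$ and $H_2$ at the origins. Then $a=a_1\#a_2$ and $\lambda_2=b_1'\#b_2$, and these curves represent $a_1-a_2$ and $b_1+b_2$. Without them, the diagram represents $M_1$ and $M_2$ glued along a disk in their boundary tori. The 2-handles along $a$ and $\lambda_2$ extend the gluing over the two bands of the torus, and the 3-handle extends it over the last disk. The second band and the last disk form an annulus parallel to $a_1$. So $G$ represents $(Y,K)$, with meridian $\lambda_2$.

**The generators.** In the coordinate $\zeta_1$, the curve $\mu$ carries four intersection points: $A$, $C$, $B_1=-1\in\lambda_1$ and $B_2=1\in\lambda_2$.

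If a generator does not contain $B_2$, then $\lambda_2$ and $\boldsymbol\beta_0^2$ use all the curves of $\boldsymbol\alpha^2$. These generators therefore form the basis of $F^1_+\otimes E^2$. By symmetry, those without $B_1$ form the basis of $E^1\otimes F^2_+$. So the generators containing $A,B_1,B_2,C$ match the summands $AA$, $BA$, $AB$, $CA\sim AC$.

**The differential.** Let $D\ge0$ vanish at $v$ and $v'$. The two marked regions border $\mu$ on the inside of its left half and on the outside of its right half. As in Lemma 2.2, the part of $\partial D$ on $\mu$ is
$$n_{p_1}[AB_1]+n_{q_1}[B_1C]+n_{p_2}[AB_2]+n_{q_2}[B_2C].$$
It is therefore a directed path in the graph
$$A\to B_1\to C,\qquad A\to B_2\to C .$$
For a periodic domain the path is constant. Then $D$ vanishes on the common part of $N_1$ and $N_2$, and $D=0$ by admissibility of $H_1$ and $H_2$. So (F3) applies to $G$.

A directed path lies in one of the two semicircles. Suppose it lies in the left one. Then $n_{p_2}=n_{q_2}=0$, so $D$ vanishes on $\{\frac13\le|\zeta_1|<1\}$. Lemma 2.1 applies with
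$$O_1=\Sigma_1'\setminus\{|\zeta_1|\le\tfrac13\},\qquad O_2=\Sigma_2\setminus\Delta_2 .$$
The two parts of $D$ are a domain of $H_1'$ with $n_u=n_w=0$ and a domain for $E^2$. Conversely, every such pair is a domain of $G$.

Hence the disks whose path lies on the left give exactly the differential of $F^1_+\otimes E^2$. By symmetry, those whose path lies on the right give the differential of $E^1\otimes F^2_+$. A disk is of both kinds precisely when its path is constant at $A$ or at $C$. Such disks give the internal differentials of $AA$ and of $CA\sim AC$.

This is the differential of $\mathcal C$. Indeed, dividing by $F_0^1\otimes F_0^2$ says exactly that one factor can change type only while the other has type $A$.

**Signs.** Order the curves of $G$, $H_1'$ and $H_2'$ as in (1). Give $\mu$ and $a$ the same orientations in all three diagrams, with $A$ even. Represent the given orientation systems by dots, placing those on $\mu$ in the arcs $B_iC$, and give $G$ the same dots. The two identifications above then hold over $\mathbb Z$, and both identify the span of the generators containing $C$ with $E^1\otimes\langle C\rangle\otimes E^2$.

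The bigons have no dots. So for $x\in E^1$ and $y\in E^2$, regarded as elements of type $A$,
$$\partial_1x=\eta_1(-1)^{|x|}\,x\otimes C,\qquad \partial_1y=\eta_2\,C\otimes y,$$
with constant signs $\eta_i$. Thus $G$ identifies $CA$ with $AC$ by $\eta_1\eta_2\rho$. If $\eta_1\eta_2=-1$, add one more dot to $G$ on $B_2C$. Now the complex of $G$ is $\mathcal C(F^1,F^2)$.

**The $\mathrm{Spin}^c$ structures.** It remains to show that the generator $\mathbf x$ corresponding to $\mathbf x_1\otimes\mathbf x_2$ has relative $\mathrm{Spin}^c$ structure
$$\mathfrak s(\mathbf x)=\mathfrak s_w(\mathbf x_1)\#\mathfrak s_w(\mathbf x_2).\tag{2}$$
Finger moves outside $\Delta_1$ and $\Delta_2$ change neither side, so we may assume that all types occur.

Let $\ell$ be a push-off of $a_1$ to the right, crossing $N_1$ along $\mathrm{Re}\,\zeta_1=\frac12$. It is the zero-framed longitude of $K$, so replacing $\lambda_2$ by $\ell$ gives a diagram for $Y_0(K)$. Sliding $a$ over $\ell$ turns $a$ into a push-off of $a_2$. The result is the connected sum of $H_1'$ and $(\Sigma_2,\boldsymbol\alpha^2,\boldsymbol\beta_0^2\cup\{a_2\})$, taken at $w$ and at a point $z$ just to the right of $a_2$. The neck lies in the region of $v$. In particular, $Y_0(K)=W_1\#W_2$.

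Suppose $\mathbf x$ contains $B_2$. By definition [OS2, §2.3], $\mathfrak s(\mathbf x)=\mathfrak s_v(\mathbf x')$, where $\mathbf x'$ replaces $B_2$ by a neighbouring point of $\mu\cap\ell$. In the connected sum this equals $\mathfrak s_w(\mathbf x_1)\#\mathfrak s_z(\mathbf x_2\setminus\{B_2\})$. Cancelling $\mu$ against $\lambda_2$ in $H_2'$ takes $w$ to the region of $z$, so the second factor is $\mathfrak s_w(\mathbf x_2)$. This proves (2) for such $\mathbf x$.

In general, $\mathfrak s(\mathbf x)-\mathfrak s(\mathbf y)$ is dual to a cycle that joins the two generators along the $\alpha$-curves and returns along the $\beta$-curves, without passing between $v$ and $v'$. If neither generator contains $B_2$, we can take this to be a cycle in $\Sigma_1\setminus\{|\zeta_1|<1\}$ plus a cycle in $\Sigma_2\setminus\Delta_2$. These two cycles compute $\mathfrak s_w(\mathbf x_i)-\mathfrak s_w(\mathbf y_i)$ for $i=1,2$.

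So the difference of the two sides of (2) is constant on the generators without $B_2$, and likewise on those without $B_1$. These two sets overlap, and the difference vanishes on generators containing $B_2$. Hence (2) always holds. ∎

## 4. Gluing the complements II

The $\widehat{CFL}$ formulas are a Künneth formula for the cores of the fillings $W_i$; compare [OS2, Theorem 7.1]. Lemma 2.2 proves this too without triangles.

**Proposition 4.1.** *In the setting of Section 3,*
$$\widehat{CFL}(Y,K,\mathfrak t_1\#\mathfrak t_2)\simeq F^1_+(\mathfrak t_1)\otimes F^2_+(\mathfrak t_2).$$

*Proof.* Construct $\overline H{}_2'$ from $H_2$ with $a_2$ and $b_2$ reversed. Its bigon, which contains $\bar u_2$, lies to the left of the original $a_2$. By (F3), its complex $\overline F{}^2_+$ graded by $\mathfrak s_{\bar u_2}$ is homotopy equivalent to $F^2_+$ graded by $\mathfrak s_{w_2}$.

Take the connected sum of $H_1'$ and $\overline H{}_2'$ at $u_1$ and $\bar u_2$, and keep the marked points $w_1$ and $\bar w_2$. This is the usual diagram for the connected sum of the two cores in $W_1\#W_2$. The complement of that knot is $M_1$ glued to $M_2$ along an annulus around $a_1=a_2$, which is the complement of $K$. So the diagram represents the core of $Y_0(K)$. A generator $\mathbf x_1\times\mathbf x_2$ has
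$$\mathfrak s_{w_1}(\mathbf x_1\times\mathbf x_2)=\mathfrak s_{w_1}(\mathbf x_1)\#\mathfrak s_{\bar u_2}(\mathbf x_2).$$

Let $D\ge0$ vanish at both marked points and have multiplicity $k$ on the neck. It gives a domain in each summand with $n_w=0$ and $n_u=k$. If $D$ is periodic, both are zero, so (F3) applies. In general Lemma 2.2 gives $k\le1$.

If $k=1$, then $D$ is the annulus formed by the two bigons, plus a domain with disjoint support. The annulus has index $-1+\frac12+\frac12=0$ by the formula $e+n_{\mathbf x}+n_{\mathbf y}$ of [L]. It therefore has no holomorphic representative for generic $j_t$, and by Lemma 2.1 neither does $D$.

The domains with $k=0$ give the differential of $F^1_+\otimes\overline F{}^2_+$, again by Lemma 2.1. ∎

This completes the proofs of Theorems 1.2 and 1.3.

## 5. An example; two unknots

Take the genus one diagram of the unknot in which the $\alpha$-curve misses $l$ and meets $m$ once. The flag $\widehat{CFL}_\bullet$ has one generator of type $A$, one of type $C$, and none of type $B$. By (F3) it is acyclic, since $(\Sigma,\alpha,l)$ has no generators. So its differential is $A\mapsto\pm C$.

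For two unknots, $\mathcal C$ is therefore $\mathbb Z\to\mathbb Z$, with differential $0$ or $\pm2$ according to the signs. Here $(Y,K)$ is the unknot in $S^1\times S^2$, and these are its complexes for the two orientation systems. So the matching of orientation systems in Theorem 1.2 cannot be omitted.
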